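# Sublinear-Time Quantum Algorithms for Subsequence Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

We give quantum algorithms for three dynamic programming problems. Their running times are sublinear in the input length $n$ and polynomial in the length of the solution.

- A *Longest Common Subsequence* of two strings can be found in $\tilde O(n^{2/3}L^{C})$ time, where $L$ is its length and $C$ is an absolute constant.
- A *Longest Increasing Subsequence* can be found in $n^{1/2+\varepsilon}k^{O_\varepsilon(1)}$ time for every $\varepsilon>0$, where $k$ is its length.
- Every *Monge dynamic program* with $k$ stages and $n$ states per stage can be solved in $n^{1/2+\varepsilon}k^{O_\varepsilon(1)}$ time.

The exponents of $n$ are optimal up to $\varepsilon$, and for the two subsequence problems a polynomial dependence on the solution length is necessary. The previous bounds for these two problems had exponential dependence on that length. All three results follow from one recursion, which searches in superposition over the regions between non-crossing optimal paths.

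## 1 Introduction

The quantum complexity of many problems about *substrings* is now understood. Akmal and Jin [AJ22], improving on Le Gall and Seddighin [LGS22], found a longest common substring in near-optimal $\tilde O(n^{2/3})$ time. They also gave near-optimal algorithms for minimal rotations and longest squares. (Throughout, $\tilde O$ hides $\operatorname{polylog} n$ factors.)

Much less is known about *subsequences*. These problems are solved by dynamic programming, and Grover search does not compose well with a long chain of dependent stages. No truly subquadratic quantum algorithm for Longest Common Subsequence (LCS) or edit distance appears in the literature. Akmal and Jin mention the latter question as open.

The gap is wide even when the solution is short. Classically, an LCS of length $L$ can be found in $\tilde O(nL)$ time [Hir77], and over large alphabets this is essentially optimal under the Strong Exponential Time Hypothesis [BK18]. Childs, Kothari, Kovacs-Deak, Sundaram, and Wang [CKK+22] detect a common subsequence of constant length $L$ with $n^{2/3}(\log n)^{O(L)}$ quantum queries. For Longest Increasing Subsequence (LIS), they detect a solution of constant length $k$ with $\sqrt n(\log n)^{O(k)}$ queries. Bounds of this form stop being sublinear before the solution length reaches $\log n$.

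### 1.1 Our Results

We reduce the dependence on the solution length to a polynomial, in both query and time complexity. The problems are defined in Section 2.2.

| Problem | Upper bound | Reference | Query lower bound |
|---|---|---|---|
| LCS | $n^{2/3}(\log n)^{O(L)}$ | [CKK+22] | |
| | $\tilde O(n^{2/3}L^{C})$ | **Theorem 4.1** | $\Omega(n^{2/3}L^{1/3})$ |
| LIS | $\sqrt n(\log n)^{O(k)}$ | [CKK+22, ABB+23] | |
| | $n^{1/2+\varepsilon}k^{O_\varepsilon(1)}$ | **Theorem 3.1** | $\Omega(\sqrt{nk})$ |
| Monge dynamic program | $n^{1/2+\varepsilon}k^{O_\varepsilon(1)}$ | **Theorem 3.1** | $\Omega(\sqrt n)$ |

Thus there is an absolute constant $c>0$ such that LCS and LIS are solved exactly in truly sublinear time whenever the answer is at most $n^{c}$. To our knowledge, no polynomial quantum speed-up was known for either problem with answers of polynomial size.

When the answer is $n^{o(1)}$, the complexities are $n^{2/3+o(1)}$ and $n^{1/2+o(1)}$, and both are tight. In this range a longest common subsequence costs no more than a longest common substring, up to $n^{o(1)}$ factors.

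The exponents of $L$ and $k$ are large constants that we have not optimized. In particular, **we do not obtain a subquadratic algorithm for LCS when $L$ is close to $n$, or for edit distance.** For LIS with constant $k$, the earlier bounds remain better by the factor $n^{\varepsilon}$.

### 1.2 Technical Overview

We view a solution as a path through $k$ stages, where stage $t$ has a set $B_t$ of allowed states. Optimal paths to different endpoints do not cross. So if we compute about $r$ well-spaced optimal paths through an initial segment of the stages, they cut that segment into cells of relative size about $1/r$. We solve each cell, followed by the remaining stages, recursively. Quantum minimum finding picks the best cell with about $\sqrt r$ recursive calls. This plan has three difficulties.

**The remaining stages are copied into every cell.** To keep this cheap, the initial segment must be nearly the whole instance. But then finding the paths that bound the cells looks as hard as the original problem.

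We resolve this by measuring an instance with $\Phi=\sum_t|B_t|^q$ for a very small constant $q$, and proving a time bound of $\Phi^{\alpha/q}$. For $k$ stages of size $n$ this equals $n^\alpha k^{\alpha/q}$. Deleting stages that carry a $\delta$ fraction of $\Phi$ multiplies the bound by $(1-\delta)^{\alpha/q}$, which can be made as small as we like. Shrinking all the other stages by a factor $r$ multiplies it by about $r^{-\alpha(1-\delta)}$. This beats $\sqrt r$ whenever $\alpha(1-\delta)>1/2$.

**The cells must be balanced.** An optimal path can move a long way when its endpoint moves by one position, so we must locate such jumps exactly. Binary search would cost a factor $\log n$ in each level of the recursion, and the dependence on $k$ would not be polynomial.

A jump, however, is certified by just two paths, and hence by two cells. We find these cells by Clarkson's sampling method for low-dimensional linear programs [Cla95]. This takes a constant number of recursive calls on much smaller instances.

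**The states of LCS are pairs of positions.** A cell must shrink in both strings at once. We lay a grid over one stage and use element distinctness to discard all but $O(r)$ of its $O(r^2)$ windows.

### 1.3 Related Work

**Quantum algorithms for sequences.** Allcock, Bao, Belovs, Lee, and Santha [ABB+23] gave time-efficient divide-and-conquer algorithms, including one for increasing subsequences of constant length. Lee and Santha [LS26] study products in ordered monoids. Their query bounds depend quasi-polynomially on the number of letters needed to witness the product.

Edit distance at most $d$ can be computed in $\tilde O(\sqrt{nd}+d^2)$ quantum time [GJKT24]. That result concerns very similar strings, whereas ours concerns very dissimilar ones. In general, LCS and edit distance need $n^{3/2-o(1)}$ quantum time under a hypothesis of Buhrman, Patro, and Speelman [BPS21].

**Classical algorithms.** Cutting an alignment graph along optimal paths is an old idea, used for example by Maes [Mae90]. Monge dynamic programs take $O(nk)$ time by matrix searching [AKM+87]. Recent work gives approximation schemes for edit distance [MR26, OAI26]; all our algorithms are exact.

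**Borrowed techniques.** Our search over cells resembles the algorithm of Buhrman et al. [BDH+05] for claws in two sorted lists. Lemma 3.4 adapts Clarkson's algorithm [Cla95], with the sampling argument of Gärtner and Welzl [GW01].

### 1.4 Paper Organization

Section 2 gives definitions and quantum primitives. Section 3 develops the recursion for LIS and Monge dynamic programs. Section 4 extends it to LCS. Section 5 lists open problems.

## 2 Preliminaries

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$. A point $p$ has coordinates $x(p)$ and $y(p)$. A sequence of points is a *chain* if both coordinates strictly increase along it. A matrix $M$ is *Monge* if
$$M(i,j)+M(i',j')\le M(i,j')+M(i',j)\qquad\text{for all } i\le i',\ j\le j'.$$

### 2.2 Problem Definitions

**Longest Common Subsequence.** Given strings $s_1,s_2$ of length at most $n$, find a longest chain of points $(x,y)$ with $s_1[x]=s_2[y]$.

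**Longest Increasing Subsequence.** Given numbers $a_1,\dots,a_n$, find a longest chain of points $(i,a_i)$.

**Monge Dynamic Program.** Given $n\times n$ Monge matrices $M_1,\dots,M_k$, find $x_1,\dots,x_k\in[n]$ minimizing $\sum_{t=1}^k M_t(x_{t-1},x_t)$, where $x_0=1$.

### 2.3 Computational Model

Characters, numbers and matrix entries have $O(\log n)$ bits and can be queried in superposition. Time counts queries and elementary gates. As in [AJ22], we allow quantum random access gates; we use them only inside Lemma 2.2.

A procedure has *bounded error* if it is correct with probability at least $2/3$. Each of our procedures has a unique correct output. Its error can therefore be reduced to $\eta$ by a majority vote over $O(\log(1/\eta))$ runs.

### 2.4 Basic Quantum Primitives

**Lemma 2.1 (Minimum finding [DH96]).** Suppose each of $N\ge2$ items can be computed with bounded error in time $T$, and two items can be compared in time $T$. Then the least item can be found with error at most $1/100$ in $O(T\sqrt N\log N)$ time.

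The factor $\log N$ reduces the error of each item to a small inverse polynomial in $N$.

**Lemma 2.2 (Element distinctness [Amb07]).** Whether two substrings of total length $m$ have a character in common can be decided with high probability in $\tilde O(m^{2/3})$ time.

## 3 Increasing Subsequences and Monge Dynamic Programs

**Theorem 3.1.** For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following can be found with high probability in $O(n^{1/2+\varepsilon}k^{C_\varepsilon})$ quantum time:

1. a longest increasing subsequence of $n$ numbers, where $k$ is its length;
2. an optimal solution of a Monge dynamic program with $k$ stages and $n$ states.

We may assume $k\le n$, since otherwise the classical algorithm is fast enough.

### 3.1 Non-crossing Paths

An *instance* is a sequence $\mathcal B=(B_1,\dots,B_k)$ of subsets of $[n]$, called *stages*. The size of a stage is $\|B_t\|=|B_t|$. We write $\mathcal B_{<t}$ for the first $t-1$ stages. A *sub-instance* replaces each stage by a subset of it.

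We define the paths of an instance, and an order on them for each *query* $c\in[n']$.

- **LIS.** Here $n'=n+1$. A path is a chain $p=(p_1,\dots,p_k)$ of points $(i,a_i)$ with $x(p_t)\in B_t$. It is *admissible* for $c$ if $x(p_k)<c$. Paths are ordered lexicographically by
$$\big(y(p_k),x(p_k),\,y(p_{k-1}),x(p_{k-1}),\,\dots,\,y(p_1),x(p_1)\big).$$
- **Monge.** Here $n'=n$. A path is any sequence of points $p_t=(x_t,0)$ with $x_t\in B_t$, and every path is admissible. Paths are ordered first by
$$\sum_{t=1}^k M_t(x_{t-1},x_t)+M_{k+1}(x_k,c),$$
and then lexicographically by $(x_k,\dots,x_1)$. For the full input we take $M_{k+1}=0$.

Let $\mathsf{Best}(\mathcal B,c)$ be the least admissible path, or $\bot$ if there is none. We regard $\bot$ as worse than every path. The order does not depend on the stages. Hence a best path stays best in every sub-instance that contains it.

A path $p$ is *left of* a path $p'$ if $x(p_t)\le x(p'_t)$ and $y(p_t)\ge y(p'_t)$ for all $t$.

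**Lemma 3.2.** Let $p=\mathsf{Best}(\mathcal B,c)\ne\bot$.

1. For $2\le t\le k$, we have $(p_1,\dots,p_{t-1})=\mathsf{Best}(\mathcal B_{<t},x(p_t))$.
2. If $c\le c'$, then $p'=\mathsf{Best}(\mathcal B,c')$ is not $\bot$, and $p$ is left of $p'$.

*Proof.* (1) The prefix $(p_1,\dots,p_{t-1})$ is admissible for the query $x(p_t)$. So $w=\mathsf{Best}(\mathcal B_{<t},x(p_t))$ exists and is at least as good. For LIS this gives $y(w_{t-1})\le y(p_{t-1})<y(p_t)$. In both problems, therefore, $w$ followed by $p_t,\dots,p_k$ is an admissible path. It would be better than $p$ if $w$ differed from the prefix.

(2) The path $p$ is admissible for $c'$, so $p'\ne\bot$. By (1) and downward induction on $t$, it suffices to compare the last points.

For LIS, if $x(p'_k)<c$ then $p'=p$. Otherwise $x(p'_k)>x(p_k)$. Since $p'$ is better than $p$, we then have $y(p'_k)<y(p_k)$.

For Monge programs, let $D(z)$ be the least cost of $k$ steps ending at $z\in B_k$. Then $z=x(p_k)$ is the smallest minimizer of $D(\cdot)+M_{k+1}(\cdot,c)$, and $z'=x(p'_k)$ minimizes $D(\cdot)+M_{k+1}(\cdot,c')$. If $z'<z$, adding the two optimality conditions gives
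$$M_{k+1}(z',c)+M_{k+1}(z,c')>M_{k+1}(z,c)+M_{k+1}(z',c').$$
This contradicts the Monge inequality. ∎

We will compute a second quantity together with $\mathsf{Best}$. A *test* is a predicate $T$ on paths, false on $\bot$, such that $T(p)$ implies $T(p')$ whenever $p$ is left of $p'$. Define
$$\mathsf{Jump}(\mathcal B,T)=\min\{c\in[n']: T(\mathsf{Best}(\mathcal B,c))\},$$
with value $n'+1$ if there is no such $c$. Put $Q(\theta)=\{\theta-1,\theta\}\cap[n']$.

By Lemma 3.2, the truth value of $T(\mathsf{Best}(\mathcal B,c))$ is monotone in $c$. This gives the following fact.

> **(★)** If $\mathsf{Jump}(\mathcal B,T)=\theta$, and an instance $\mathcal B'$ has the same best paths as $\mathcal B$ for the queries in $Q(\theta)$, then $\mathsf{Jump}(\mathcal B',T)=\theta$.

### 3.2 Splitting an Instance

We use constants $\delta\in(0,1/2]$, $r\in\mathbb N$ and $q\in(0,1)$, chosen in Section 3.4. Call a stage *large* if its size exceeds $2r$. Set $\omega_t=\|B_t\|^q$ if stage $t$ is large, and $\omega_t=0$ otherwise. Define
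$$\Phi(\mathcal B)=\sum_t\omega_t,\qquad \lambda(\rho)=(1-\delta)\rho^q+\delta .$$
We call $\Phi$ the *potential*. It is either $0$ or at least $1$.

**Lemma 3.3 (Splitting).** Suppose $\Phi=\Phi(\mathcal B)>0$. Using $O(r)$ calls to $\mathsf{Best}$ and $\mathsf{Jump}$ on an instance of potential at most $(1-\delta)\Phi$, we can construct $N\le6r$ sub-instances $\mathcal B^1,\dots,\mathcal B^N$, called *cells*. For nonempty $S\subseteq[N]$, let $\mathcal B^S$ be the stage-wise union of the cells in $S$. Then for every query $c$:

- **(a)** $\mathsf{Best}(\mathcal B,c)=\min_{i\in[N]}\mathsf{Best}(\mathcal B^i,c)$;
- **(b)** $\mathsf{Best}(\mathcal B^S,c)=\min_{i\in S}\mathsf{Best}(\mathcal B^i,c)$;
- **(c)** $\Phi(\mathcal B^S)\le\lambda(6|S|/r)\,\Phi$ whenever $|S|\le r/6$.

*Proof.* Let $h$ be the largest index with $\sum_{t\ge h}\omega_t>\delta\Phi$. Then stage $h$ is large, and
$$\sum_{t<h}\omega_t\le(1-\delta)\Phi,\qquad \sum_{t>h}\omega_t\le\delta\Phi .$$
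All calls are made on $\mathcal B_{<h}$. If $h=1$, omit every step below that mentions $\mathcal B_{<h}$.

*Thresholds.* Let $\operatorname{rk}_t(p)$ be the number of elements of $B_t$ that are at most $x(p)$. For a path $w$ of $\mathcal B_{<h}$, put
$$\operatorname{pos}(w)=\frac1\Phi\sum_{t<h,\ t\text{ large}}\omega_t\,\frac{\operatorname{rk}_t(w_t)}{\|B_t\|}\in[0,1].$$
For $j=0,\dots,r$, the condition "$w\neq\bot$ and $\operatorname{pos}(w)\ge j/r$" is a test $T_j$. Compute $\theta_j=\mathsf{Jump}(\mathcal B_{<h},T_j)$.

*Columns and walls.* Cut $B_h$ into at most $r$ consecutive pieces, each with at most $|B_h|/r+1$ elements. Cut it further just before each $\theta_j$, and discard the elements smaller than $\theta_0$. The at most $2r+1$ nonempty pieces that remain are the *columns*.

For a column $I$, compute its two *walls*
$$w^-=\mathsf{Best}(\mathcal B_{<h},\min I),\qquad w^+=\mathsf{Best}(\mathcal B_{<h},\max I).$$
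Both are paths, and they pass the same tests $T_j$. Hence
$$\operatorname{pos}(w^+)-\operatorname{pos}(w^-)\le 1/r. \tag{1}$$

*Cells.* There is one cell for each column $I$. Its stage $t<h$ is $B'_t=B_t\cap[x(w^-_t),x(w^+_t)]$. Its stage $h$ is $B'_h=I$. Its later stages are those of $\mathcal B$. By Lemma 3.2(2),
$$\mathsf{Best}(\mathcal B_{<h},z)\text{ is a path of }(B'_1,\dots,B'_{h-1})\text{ for every }z\in I. \tag{2}$$
The sizes satisfy
$$\|B'_t\|\le\operatorname{rk}_t(w^+_t)-\operatorname{rk}_t(w^-_t)+2\quad(t<h),\qquad \|B'_h\|\le\|B_h\|/r+2. \tag{3}$$

*Proof of (a).* Let $p=\mathsf{Best}(\mathcal B,c)\neq\bot$. By Lemma 3.2(1), its first $h-1$ points form $\mathsf{Best}(\mathcal B_{<h},x(p_h))$. So $x(p_h)\ge\theta_0$, and $x(p_h)$ lies in some column. By (2), $p$ is a path of that column's cell. No cell has a better admissible path, because cells are sub-instances.

*Proof of (b).* Let $p=\mathsf{Best}(\mathcal B^S,c)\neq\bot$. The point $p_h$ belongs to stage $h$ of some cell $i\in S$. By (2), the path $w=\mathsf{Best}(\mathcal B_{<h},x(p_h))$ lies in the first $h-1$ stages of that cell. So $w$ is also the best path of $(\mathcal B^S)_{<h}$ for the query $x(p_h)$. By Lemma 3.2(1), $w$ is a prefix of $p$. Thus $p$ is a path of $\mathcal B^i$.

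*Proof of (c).* In this paragraph, sums range over large stages $t\le h$. For these, $2/\|B_t\|\le1/r$. So (1) and (3) give, for each cell,
$$\sum_t\omega_t\frac{\|B'_t\|}{\|B_t\|}\le\frac{3\Phi}{r}.$$
Let $\rho_t$ be the size of stage $t$ in $\mathcal B^S$ divided by $\|B_t\|$. Let $W=\sum_t\omega_t$, so that $W\ge(1-\delta)\Phi\ge\Phi/2$. Size is subadditive under unions, so $\sum_t\omega_t\rho_t\le(6|S|/r)W$. By concavity of $\rho\mapsto\rho^q$,
$$\Phi(\mathcal B^S)\le\sum_t\omega_t\rho_t^q+(\Phi-W)\le(6|S|/r)^q\,W+(\Phi-W).$$
Since $6|S|/r\le1$ and $W\ge(1-\delta)\Phi$, this is at most $\lambda(6|S|/r)\Phi$. ∎

### 3.3 Divide and Conquer Algorithm

Suppose first that $\Phi(\mathcal B)=0$. Then every stage has constant size. We compute $\mathsf{Best}$ by ordinary dynamic programming, and $\mathsf{Jump}$ by binary search over $c$.

Otherwise, both procedures begin by applying Lemma 3.3. If $N=0$, then every best path is $\bot$ and we are done.

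**Computing $\mathsf{Best}(\mathcal B,c)$.** Apply Lemma 2.1 to the $N$ items $\mathsf{Best}(\mathcal B^i,c)$, each computed recursively. This is correct by (a). By (c), each call has potential at most $\lambda(6/r)\Phi$.

**Computing $\mathsf{Jump}(\mathcal B,T)$.** For nonempty $S\subseteq[N]$, write $\theta_S=\mathsf{Jump}(\mathcal B^S,T)$. Say that cell $i$ *violates* $S$ if $\mathsf{Best}(\mathcal B^i,c)$ is strictly better than $\mathsf{Best}(\mathcal B^S,c)$ for some $c\in Q(\theta_S)$. No cell of $S$ violates $S$.

Let $m=\lceil\sqrt r\rceil$ and $V=\emptyset$. Run the following round at most 20 times.

1. Draw $m$ cells independently and uniformly. Let $S$ consist of these cells and $V$.
2. Compute $\theta_S$ recursively.
3. Find all cells that violate $S$, using at most $2N+2$ calls to $\mathsf{Best}$.
4. If there are none, return $\theta_S$. If there are at most $4N/m$, add them to $V$.

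**Lemma 3.4.** Suppose all calls return correct answers. Then this procedure returns $\mathsf{Jump}(\mathcal B,T)$ with probability at least $0.99$, and every set $S$ that it forms has $|S|\le50\sqrt r$.

*Proof.* Suppose no cell violates $S$. By (a), the instances $\mathcal B$ and $\mathcal B^S$ have the same best paths on $Q(\theta_S)$. By (★), the returned value is correct.

*Progress.* Let $\theta=\mathsf{Jump}(\mathcal B,T)$. By (a), there is a set $K$ of at most two cells that contain the best paths of $\mathcal B$ for the queries in $Q(\theta)$. We claim that if any cell violates $S$, then some cell of $K$ does.

Suppose that no cell of $K$ violates $S$. By (b), the instance $\mathcal B^{S\cup K}$ has the same best paths as $\mathcal B^S$ on $Q(\theta_S)$. It also has the same best paths as $\mathcal B$ on $Q(\theta)$. Applying (★) twice gives $\theta_S=\theta$. So $\mathcal B^S$ and $\mathcal B$ have the same best paths on $Q(\theta_S)$, and no cell violates $S$. This proves the claim.

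Each enlargement of $V$ therefore adds a new cell of $K$, and there are at most two enlargements. Hence $|S|\le m+8N/m\le50\sqrt r$.

*Few violators.* For any nonempty $S$, property (b) gives a set $K_S\subseteq S$ of at most two cells containing the best paths of $\mathcal B^S$ on $Q(\theta_S)$. If $S'$ is nonempty and $K_S\subseteq S'\subseteq S$, then (★) gives $\theta_{S'}=\theta_S$, with the same best paths. So no cell of $S$ violates $S'$.

Now fix $V$ and draw $m+1$ independent cells. Apply the preceding observation to the union of $V$ and all the draws. It shows that at most two of the draws violate the set formed by $V$ and the other $m$ draws. By symmetry, the last draw does so with probability at most $2/(m+1)$.

The expected number of violators in a round is thus at most $2N/(m+1)$. By Markov's inequality, it is at most $4N/m$ with probability at least $1/2$, whatever happened earlier. The procedure stops by the third such round. It fails to stop within 20 rounds with probability at most $(1+20+190)/2^{20}<0.01$. ∎

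### 3.4 Running Time

**Proposition 3.5.** For every constant $\alpha\in(1/2,1]$ there are constants $\delta,r,q$ with the following property. On instances of potential at most $\varphi$, where $\varphi\ge1$, both procedures have bounded error and run in $O(u\,\varphi^{\alpha/q})$ time, where $u=k^{O(1)}\operatorname{polylog}n$. This remains true if each application of Lemma 3.3 takes $O(u\,\varphi^{\alpha/q})$ additional time.

*Proof.* Each call receives an upper bound $\varphi$ on the potential, and passes the bounds of Lemma 3.3 to its own calls. It is padded to a running time determined by $\varphi$, so it can be run in superposition. A call with $\varphi<1$ is a base case.

The bound $\varphi$ falls by a constant factor in each call, so the recursion has depth $O(\log n)$. Each level introduces $O(r)$ new interval endpoints per stage. Hence stages, paths and tests can be stored and processed in time $O(u)$, and a base case also takes time $O(u)$. We evaluate the weights $\omega_t$ to $O(\log n)$ bits. The slack in the inequalities below absorbs this rounding.

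We reduce the error of the $O(r)$ calls in Lemma 3.3 and in Step 3 by $O(\log r)$ repetitions each. The at most 20 calls in Step 2 need $O(1)$ repetitions each. By Lemmas 2.1 and 3.4, both procedures then have bounded error.

Let $t_B(\varphi)\le t_J(\varphi)$ be the resulting time bounds for $\mathsf{Best}$ and $\mathsf{Jump}$. Put $\beta=\alpha/q$, $\rho_1=6/r$ and $\rho_2=300/\sqrt r$. There is an absolute constant $c_0$ such that, for $\varphi\ge1$,
$$t_B(\varphi)\le c_0r\log r\cdot t_J((1-\delta)\varphi)+c_0\sqrt r\log r\cdot t_B(\lambda(\rho_1)\varphi)+O(u\varphi^\beta),$$
$$t_J(\varphi)\le c_0r\log r\cdot\big[t_J((1-\delta)\varphi)+t_B(\varphi)\big]+c_0\,t_J(\lambda(\rho_2)\varphi)+O(u\varphi^\beta).$$
The constants hidden in the last terms may depend on $r$ and $q$. These terms also pay for all calls that are base cases.

Choose the parameters in the following order.

1. Choose $\delta\le1/2$ such that $\alpha'=\alpha(1-\delta)>1/2$.
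2. Choose $r$ so large that $\rho_2<1$ and
$$2c_0\sqrt r\log r\cdot\rho_1^{\alpha'}\le\tfrac14,\qquad 2c_0\,\rho_2^{\alpha'}\le\tfrac14 .$$
Put $D=4c_0r\log r$.
3. For fixed $\rho$, we have $\lambda(\rho)^{1/q}\to\rho^{1-\delta}$ as $q\to0$. Choose $q$ so small that
$$\lambda(\rho_1)^\beta\le2\rho_1^{\alpha'},\qquad \lambda(\rho_2)^\beta\le2\rho_2^{\alpha'},\qquad D^2(1-\delta)^\beta\le1 .$$

We show by induction that $t_B(\varphi)\le Au\varphi^\beta$ and $t_J(\varphi)\le ADu\varphi^\beta$ for a large constant $A$. Substituting into the recurrences gives
$$t_B(\varphi)\le\big(\tfrac14+\tfrac14\big)Au\varphi^\beta+O(u\varphi^\beta),$$
$$t_J(\varphi)\le\big(\tfrac14+\tfrac D4+\tfrac D4\big)Au\varphi^\beta+O(u\varphi^\beta).$$
Both bounds follow when $A$ is large enough. ∎

*Proof of Theorem 3.1.* We may assume $\varepsilon\le1$. Take $\alpha=1/2+\varepsilon/2$. The instance with $k$ stages equal to $[n]$ has potential at most $kn^q$. So $\mathsf{Best}$ runs on it in $\tilde O(n^{\alpha}k^{\alpha/q+O(1)})$ time. This solves the Monge dynamic program.

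For LIS, the query $c=n+1$ returns an increasing subsequence of length $k$ if one exists. We find the largest such $k$ by doubling and then binary search, reducing the error of each call by $O(\log n)$ repetitions. ∎

**Remark 3.6 (Weighted alignment).** Suppose that matching symbol $t$ of a length-$k$ pattern to position $x$ of a length-$n$ text earns a score $w_t(x)\ge0$, given by an oracle. Use the states $0,\dots,n$, starting from $0$, and set
$$M_t(x,x')=\begin{cases}-w_t(x')&x<x',\\ U(x-x')^2&x\ge x',\end{cases}$$
where $U$ exceeds $k$ times the largest score. Checking adjacent $2\times2$ submatrices shows that $M_t$ is Monge. An optimal solution never moves backward, and it describes an alignment of maximum score. So such an alignment can be found in $n^{1/2+\varepsilon}k^{O_\varepsilon(1)}$ time.

Polynomial dependence on $k$ cannot be avoided.

**Proposition 3.7.** For $2\le k\le n/2$, LIS requires $\Omega(\sqrt{nk})$ quantum queries on inputs whose answer is at most $k$.

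*Proof.* Given $z\in\{0,1\}^{n-1}$, form the sequence $0,b_1,\dots,b_{n-1}$, where $b_i=i$ if $z_i=1$ and $b_i=-i$ otherwise. The nonpositive terms decrease and the positive terms increase. So the answer is $|z|+1$. Distinguishing $|z|=k-2$ from $|z|=k-1$ takes $\Omega(\sqrt{nk})$ queries [NW99]. ∎

## 4 Longest Common Subsequence

**Theorem 4.1.** There is an absolute constant $C$ such that a longest common subsequence of two strings of length at most $n$ can be found with high probability in $\tilde O(n^{2/3}(L+1)^C)$ quantum time, where $L$ is its length.

### 4.1 Two-dimensional Stages

Call $(x,y)$ a *match* if $s_1[x]=s_2[y]$. A stage is now a set $B_t\subseteq[n]^2$. Its size is
$$\|B_t\|=|X_t|+|Y_t|,$$
where $X_t$ and $Y_t$ are its projections on the two axes. Size is again monotone and subadditive.

A path is a chain of matches $p_t\in B_t$. Admissibility and the order on paths are defined as for LIS. The proof of Lemma 3.2 for LIS used no property of the point set, so that lemma and (★) still hold.

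Each stage will be a union of rectangles from a grid with $O(\log n)$ lines, because each split adds $O(r)$ lines. A stage that is not large has at most $4r^2$ points, so the base case is unchanged. It remains to split an instance.

### 4.2 Splitting in Both Strings

**Lemma 4.2.** Lemma 3.3 holds for LCS, with $\tilde O(\Phi^{2/(3q)})$ additional time.

*Proof.* Choose $h$ as in Lemma 3.3, and define
$$\operatorname{rk}_t(p)=|\{x\in X_t:x\le x(p)\}|+|\{y\in Y_t:y\ge y(p)\}|.$$
This rank lies in $[0,\|B_t\|]$, and the resulting conditions $T_j$ are again tests. Compute the thresholds, columns and walls as before, cutting $X_h$ into columns. Then (1) holds.

For a column $I$ with walls $w^-$ and $w^+$, define, for $t<h$,
$$B'_t=B_t\cap\Big([x(w^-_t),x(w^+_t)]\times[y(w^+_t),y(w^-_t)]\Big).$$
Lemma 3.2(2) gives (2). The first inequality of (3) follows from the definition of rank.

*Windows.* Cut $Y_h$ into at most $r$ consecutive *rows*, each with at most $|Y_h|/r+1$ elements. A *window* is a set $B_h\cap(I\times J)$, for a column $I$ and a row $J$. Every window satisfies the second inequality of (3).

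Let $\eta_I^-=y(w^-_{h-1})$ and $\eta_I^+=y(w^+_{h-1})$ be the final heights of the walls of $I$. If $h=1$, set both to $0$. Then $\eta^+_I\le\eta^-_I$. By Lemma 3.2(2), we also have $\eta^-_{I'}\le\eta^+_I$ whenever column $I'$ lies to the right of column $I$.

We single out two kinds of windows.

- A window is *open* if its row meets the interval $(\eta_I^+,\eta_I^-]$.
- A window is *sure* if it contains a match with $y>\eta^-_I$. Such a match extends $w^-$ to a path through the first $h$ stages.

Each window is a union of polylogarithmically many rectangles, each of size at most $\|B_h\|\le\Phi^{1/q}$. By Lemma 2.2, we can find all sure windows in $\tilde O(\Phi^{2/(3q)})$ time.

Say that one window *precedes* another if both its column and its row come strictly earlier. Keep every open window. Also keep every sure window that is not preceded by a sure window.

*The number of kept windows.* No open window precedes another, since the interval $(\eta^+_I,\eta^-_I]$ lies entirely above the corresponding interval of any later column. By construction, no kept sure window precedes another. So each of the two families has at most one window on each diagonal of the grid. The grid has at most $2r+1$ columns and $r$ rows, hence at most $3r$ diagonals. At most $6r$ windows are kept.

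*Cells.* There is one cell for each kept window. It consists of the stages $B'_1,\dots,B'_{h-1}$ of the window's column, then the window itself, then the later stages of $\mathcal B$. The proofs of (b) and (c) used only (1)–(3), Lemma 3.2 and subadditivity of size, so they apply unchanged.

For (a), let $p=\mathsf{Best}(\mathcal B,c)\ne\bot$. As before, $x(p_h)$ lies in some column $I$, and the first $h-1$ points of $p$ lie between its walls. In particular, $y(p_h)>\eta^+_I$. We must show that the window containing $p_h$ is kept.

If this window is not open, then $y(p_h)>\eta^-_I$, so it is sure. Suppose that a sure window precedes it. Then some path through the first $h$ stages ends at a point with both coordinates smaller than those of $p_h$. Replacing $p_1,\dots,p_h$ by that path gives a better admissible path, a contradiction. ∎

*Proof of Theorem 4.1.* The procedures of Section 3.3 and their analysis use only (★), the conclusions of the splitting lemma, and the base case. Apply Proposition 3.5 with $\alpha=2/3$, which permits the additional time in Lemma 4.2.

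The instance with $k$ stages equal to $[n]^2$ has potential at most $k(2n)^q$. So we can find a common subsequence of length $k$, or report that none exists, in $\tilde O(n^{2/3}k^{2/(3q)+O(1)})$ time. Doubling and binary search find $L$ while using only values $k\le2(L+1)$. ∎

**Remark 4.3.** The length of a longest palindromic subsequence of a string equals the LCS length of the string and its reverse. It can therefore be computed within the same bound.

If matches are instead specified by an arbitrary oracle on pairs $(x,y)$, we replace Lemma 2.2 by Grover search and take $\alpha=1$. The time becomes $\tilde O(n(L+1)^{O(1)})$, whereas classical algorithms need $\Omega(n^2)$ queries even to find one match.

**Proposition 4.4.** For $1\le L\le n/2$, LCS over a polynomial-size alphabet requires $\Omega(n^{2/3}L^{1/3})$ quantum queries on inputs whose answer is at most $L$.

*Proof.* Let $m=\lfloor n/L\rfloor$. Element distinctness on $2m$ items needs $\Omega(m^{2/3})$ queries, even if at most one pair collides [AS04, Bel12]. Splitting the items randomly into two halves separates a colliding pair with probability at least $1/2$. So the same bound holds for deciding whether two strings of length $m$ have LCS length $0$ or $1$.

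Concatenate $L$ such instances over disjoint alphabets. The LCS length of the result is the sum of the $L$ answers, and so determines their parity. By the XOR lemma for quantum query complexity [LR13], this takes $\Omega(Lm^{2/3})$ queries. ∎

## 5 Open Problems

- Can LCS and edit distance be computed in truly subquadratic quantum time on all inputs? Theorem 4.1 would give this for LCS if $C<4/3$. Our recursion is far from that, because it recomputes the walls at every level.
- What is the true exponent of $L$? Proposition 4.4 shows that it is at least $1/3$ for queries. Under the hypothesis of [BPS21], it is at least $5/6$ for time.
- Can the factor $n^\varepsilon$ in Theorem 3.1 be replaced by $\operatorname{polylog} n$ while keeping the dependence on $k$ polynomial?
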